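\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\overline{\nu}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title[Characterizing Functional Regular Variation of MMA Processes]
{Necessary and Sufficient Conditions for Functional Regular Variation of Mixed Moving Average Processes}
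\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the multivariate L\'evy-driven mixed moving average (MMA) processes with \cadlag\ paths that are regularly varying in the Skorokhod space. The kernel need not be bounded, continuous or integrable. For a bounded kernel and a driving L\'evy measure of index $\alpha$, it suffices that the local supremum of the kernel lies in $\LL^p$ for some $p<\alpha$. This condition is optimal, and an example shows that the conditions of Moser and Stelzer are not sufficient when $\alpha\le1$. We also prove a criterion for \cadlag\ paths and hidden regular variation of every order. In particular, every univariate supOU process with a probability mixing measure has a \cadlag\ modification, which is functionally regularly varying if and only if the driving L\'evy measure is regularly varying.
\end{abstract}
\subjclass[2020]{Primary 60G70; Secondary 60G17, 60G51}
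\keywords{C\`adl\`ag paths, functional regular variation, infinite divisibility, mixed moving average, supOU process}
\maketitle

\section{Introduction}

The damage done by a storm or a market crash depends on the course of the event as well as on its peak. A model for such events in continuous time should therefore tell us what a whole trajectory looks like when it is large. For heavy tails this information is provided by regular variation on the space $\D$ of \cadlag\ functions, as developed in \cite{HL05}. It yields the tail behavior of homogeneous continuous path functionals and the convergence of point processes of paths.

We study this property for mixed moving average (MMA) processes
\[X_t=\int\!\!\int f(A,t-s)\,\Lambda(dA,ds),\]
where $\Lambda$ is a L\'evy basis with L\'evy measure $\nu$. The class goes back to \cite{SRMC}. It contains CARMA processes, fractional L\'evy noise and the superpositions of Ornstein--Uhlenbeck (supOU) processes of \cite{BN,BNS}.

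The closest earlier result is Theorem 4.7 of Moser and Stelzer \cite{MS}. It asserts that regular variation of $\nu$ with index $\alpha$ passes to $X$ in $\D$ under the following assumptions. The kernel is bounded and in $\LL^\alpha$. A modulus of continuity $f_\delta$, which permits a jump only at the origin, tends to zero in $\LL^\alpha$. The jumps of $\Lambda$ larger than one are absolutely summable when weighted by $f$ or by $f_\delta$. Finally, $X$ and the part of $X$ driven by these jumps are \cadlag.

Other related work concerns particular functionals or different models. Tails of subadditive functionals of infinitely divisible processes are determined in \cite{RS}. Suprema of real-valued MMA processes and moving average fields are treated in \cite{Fasen,RNS}, and high excursion sets of smooth fields in \cite{AST}. Series of regularly varying elements of $\D$ are studied in \cite{DM,Balan}. In finite dimensions, an infinitely divisible law is regularly varying exactly when its L\'evy measure is \cite[Proposition 3.1]{HL06a}.

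We extend the last equivalence to $\D$ (Theorem \ref{thm:transfer}). From it we derive our main result, Theorem \ref{thm:main}: for a \cadlag\ MMA process with an arbitrary measurable kernel, a single tail condition is necessary and sufficient for the conclusion of \cite{MS}. We then determine the optimal integrability condition on the kernel (Corollary \ref{cor:explicit} and Theorem \ref{thm:optimal}). For bounded kernels we describe the extremal behavior even when this condition fails (Theorem \ref{thm:bounded}). It turns out that \cite[Theorem 4.7]{MS} is not correct as stated for $\alpha\le1$: the process in Example \ref{ex:counter} satisfies all its assumptions and is not regularly varying in $\D$ under any normalization.

C\`adl\`ag paths are part of the definition of regular variation in $\D$. We do not characterize them for general kernels, but we prove a criterion that needs no modulus of continuity. For univariate supOU processes it removes the moment condition on the mixing measure imposed in \cite{GKS}. For these processes, and for many multivariate ones, we obtain that $X$ is regularly varying in $\D$ if and only if $\nu$ is regularly varying, assuming nothing beyond the existence conditions.

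Section \ref{sec:prelim} fixes notation and Section \ref{sec:paths} deals with sample paths. The results on functional regular variation are stated and proved in Section \ref{sec:frv} and applied to supOU processes in Section \ref{sec:supou}. Section \ref{sec:hidden} treats point processes and events that need several large jumps.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $\lambda$ for Lebesgue measure. The space $\D$ of \cadlag\ functions $y:[0,1]\to\R^m$ carries the supremum norm $\|y\|$ and the $J_1$ metric
\[d_J(y,z)=\inf_\varphi\max\{\|y\circ\varphi-z\|,\|\varphi-\mathrm{id}\|\},\]
where $\varphi$ ranges over the increasing homeomorphisms of $[0,1]$. Thus $d_J(y,z)\le\|y-z\|$ and $d_J(y,0)=\|y\|$. Let $T=\mathbb{Q}\cap[0,1]$. Restriction to $T$ identifies $\D$ with a Borel linear subspace of $(\R^m)^T$. For a measure $M$ on $\R^d$ or $\D$, $\overline M(u)$ is the mass of the set where the norm exceeds $u$. Mass at the origin is always discarded. The letters $c,C$ denote positive constants whose values may change.

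\subsection{Regular Variation}
A \emph{test function} on $\R^d$ or $(\D,d_J)$ is a bounded Lipschitz function that vanishes near $0$. We write $M_n\to\mu$ if $\overline\mu(\eps)<\infty$ for all $\eps>0$ and $\int h\,dM_n\to\int h\,d\mu$ for all test functions $h$. Equivalently, the restrictions to the complement of a closed ball around $0$ converge weakly whenever its boundary is $\mu$-null.

\begin{definition}
A measure $M$ is \emph{regularly varying}, $M\in RV(\alpha,(a_n),\mu)$, if $a_n\nearrow\infty$ and $nM(a_n\,\cdot)\to\mu\ne0$, where $\mu(u\,\cdot)=u^{-\alpha}\mu$ for all $u>0$ and $\alpha>0$. A random element is regularly varying if its law is.
\end{definition}

On $\D$ this agrees with the definition by $\hat w$-convergence in \cite{HL05,MS}. Let $\mathcal R_{-\alpha}$ denote the functions that are regularly varying at infinity with index $-\alpha$. Then $M$ is regularly varying with index $\alpha$ if and only if $M(u\,\cdot)/U(u)$ has a nonzero limit as $u\to\infty$ for some $U\in\mathcal R_{-\alpha}$. One can take $U=\overline M$, and the two limits coincide if $nU(a_n)\to1$. See \cite{HL06b} for these facts, and \cite{BGT} for Potter's bounds and Karamata's theorem.

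\subsection{Mixed Moving Average Processes}
Let $\pi$ be a probability measure on a Polish space $\mathcal A$. Put $W=\mathcal A\times\R$, $\Pi=\pi\times\lambda$ and $\LL^p=L^p(\Pi)$. Let $\Lambda$ be an $\R^d$-valued L\'evy basis on $W$ with generating quadruple $(\gamma,\Sigma,\nu,\pi)$. That is, $\Lambda$ is independently scattered and $\Lambda(B)$ is infinitely divisible with triplet $\Pi(B)(\gamma,\Sigma,\nu)$. For measurable $f:W\to\R^{m\times d}$ and $w=(A,s)$ we write $f_t(w)=f(A,t-s)$. The MMA process is
\[X_t=\int_W f_t(w)\,\Lambda(dw),\qquad t\in[0,1].\]
We always assume that this integral exists in the sense of \cite{RR}; the conditions are listed in \cite[Theorem 2.2]{MS}. For $\gamma=0$ and symmetric $\nu$ they reduce to $\int|f\Sigma f^\top|\,d\Pi<\infty$ and $\iint1\wedge|fx|^2\,\nu(dx)\,d\Pi<\infty$. With $\tau(v)=v/(1\vee|v|)$, the finite-dimensional distributions are given by
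\begin{equation}\label{eq:cf}
\begin{split}
\log\E e^{i\sum_j\langle z_j,X_{t_j}\rangle}
={}&i\sum_j\langle z_j,b\rangle-\frac12\int\Big|\sum_j\Sigma^{1/2}f_{t_j}^\top z_j\Big|^2d\Pi\\
&+\iint\Big(e^{i\sum_j\langle z_j,f_{t_j}x\rangle}-1-i\sum_j\langle z_j,\tau(f_{t_j}x)\rangle\Big)\nu(dx)\,d\Pi.
\end{split}
\end{equation}
By stationarity, $b\in\R^m$ does not depend on the time points.

The restriction to $T$ of any infinitely divisible process has a $\sigma$-finite L\'evy measure $Q$ on $(\R^m)^T\setminus\{0\}$, whose projections are the finite-dimensional L\'evy measures \cite{Ros18}. We call $Q$ the \emph{path L\'evy measure}. For an MMA process it is the image of $\nu\times\Pi$ under $(x,w)\mapsto(f_t(w)x)_{t\in T}$.

\section{Sample Path Behavior}\label{sec:paths}

We begin with consequences of \cadlag\ paths. They are known in substance, see \cite{Ros89,Ros18,BR,BS}, and we include a short proof.

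\begin{proposition}\label{prop:structure}
Let $X$ be an infinitely divisible process with paths in $\D$. Then $Q$ is concentrated on $\D$ and $\Qb(r)<\infty$ for some $r>0$. Moreover,
\begin{equation}\label{eq:decomp}
X\overset{d}{=}Y+\sum_{i=1}^N\xi_i,
\end{equation}
where $Y,N,\xi_1,\xi_2,\dots$ are independent, $N$ is Poisson with mean $\Qb(r)$, the law of $\xi_i$ is the normalized restriction of $Q$ to $\{\|y\|>r\}$, and $Y$ is \cadlag\ with $P(\|Y\|>u)\le Ce^{-cu}$.
\end{proposition}

\begin{proof}
Every set $B$ with $0<Q(B)<\infty$ gives a decomposition \eqref{eq:decomp} on $T$, in which $\xi_i$ has law $Q|_B/Q(B)$ and $Y$ has L\'evy measure $Q|_{B^c}$. Conditioning on $N=0$ and on $N=1$ shows that $Y$ and $Y+\xi_1$ lie in $\D$ almost surely. Hence so does $\xi_1$, and $Q$ is concentrated on $\D$.

Let $X'$ be an independent copy of $X$ and choose $a$ with $P(\|X-X'\|>a)\le1/4$. For finite $T_0\subset T$ let $Z$ be the symmetric L\'evy process with $Z(1)\overset d=(X-X')|_{T_0}$, and put $Z^*=\sup_{v\le1}\max_{t\in T_0}|Z_t(v)|$. L\'evy's inequality gives $P(Z^*>a)\le1/2$. On $\{Z^*\le a\}$ no jump of $Z$ up to time one exceeds $2a$, so
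\[\exp\big(-2Q(\max\nolimits_{t\in T_0}|y_t|>2a)\big)\ge1/2.\]
Letting $T_0\uparrow T$ we get $\Qb(r)<\infty$ for $r=2a$.

Now take $B=\{\|y\|>r\}$ and repeat the construction with $Y$ in place of $X$ and a constant $a'$ in place of $a$. The jumps of $Z$ are then bounded by $r$, and the strong Markov property gives $P(Z^*>k(a'+r))\le2^{-k}$ for all $k$ and $T_0$. So $\|Y-Y'\|$ has an exponentially bounded tail. The same holds for $\|Y\|$, because $P(\|Y\|>2u)P(\|Y'\|\le u)\le P(\|Y-Y'\|>u)$.
\end{proof}

Let $X$ be a \cadlag\ MMA process and let $E_\nu$ be the linear span of the support of $\nu$. The set $\{x:(f_t(w)x)_{t\in T}\in\D\}$ is a linear subspace of $\R^d$. By Proposition \ref{prop:structure} it carries $\nu$, and hence contains $E_\nu$, for almost every $w$. We can therefore define linear maps $F_w:E_\nu\to\D$ and their finite norms by
\[(F_wx)_t=f_t(w)x\quad(t\in T),\qquad f^*(w)=\sup\{\|F_wx\|:x\in E_\nu,\ |x|\le1\},\]
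with $F_w=0$ on the exceptional null set. Then
\begin{equation}\label{eq:Q}
Q=\int_W\nu\circ F_w^{-1}\,\Pi(dw).
\end{equation}
If $f(A,\cdot)$ is \cadlag\ and $E_\nu=\R^d$, then simply $f^*(A,s)=\sup_{t\in[0,1]}|f(A,t-s)|$.

We turn to sufficient conditions. For $y\in\D$ and $p\ge1$ let $v_p(y)=\sup(\sum_i|y_{t_i}-y_{t_{i-1}}|^p)^{1/p}$, where the supremum is over the partitions of $[0,1]$. Put
\[V_p(y)=\|y\|+v_p(y),\qquad V(y)=\inf_{k\in\mathbb N}k\,2^{k/2}\,V_{2^k}(y).\]
Since $V\le C_pV_p$, the next theorem remains true with any fixed $V_p$ in place of $V$.

\begin{theorem}\label{thm:cadlag}
Let $X$ be an MMA process such that $f(A,\cdot)$ is \cadlag\ for every $A$. Suppose that
\begin{equation}\label{eq:cadlag}
\int_\D\min\{1,\|y\|,V(y)^2\}\,Q(dy)<\infty
\end{equation}
and that $\int_WV(f_\cdot(w)x)^2\,\Pi(dw)<\infty$ for every column $x$ of $\Sigma^{1/2}$. Then $X$ has a \cadlag\ modification.
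\end{theorem}

For symmetric stable integrals with kernels of bounded variation this is due to Bednorz, G\l owienko and Talarczyk \cite[Section 5]{BGlT}. Like them, we condition on the Poisson points and estimate a Rademacher sum. Criteria based on moments of increments are given in \cite{BR,GKS}.

\begin{lemma}\label{lem:chain}
Let $M$ be a measure on $\D\setminus\{0\}$ with $\sigma^2=\int V^2\,dM<\infty$. Let $Z$ be the centered Gaussian process with covariance $\int y_ty_{t'}^\top M(dy)$ or, if $M=\sum_{i\le n}\delta_{y_i}$, the Rademacher sum $\sum_i\eps_iy_i$. Then $Z$ has a \cadlag\ version with $\E\|Z\|\le C\sigma$, where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Write $M=\sum_kM_k$ according to the smallest index $k$ attaining the infimum in $V(y)$, and split $Z$ correspondingly into independent processes $Z^{(k)}$. With $\sigma_k^2=\int V_{2^k}^2\,dM_k$ we have $\sum_kk^22^k\sigma_k^2=\sigma^2$.

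Fix $k$ with $\sigma_k>0$ and let $p=2^k$. Put $\zeta_y(t)=v_p(y_{\cdot\wedge t})^p/V_p(y)^p$. This function is nondecreasing with values in $[0,1]$, and $|y_t-y_{t'}|\le V_p(y)|\zeta_y(t)-\zeta_y(t')|^{1/p}$. Let $\zeta$ be the average of $\zeta_y$ under the probability measure $\sigma_k^{-2}V_p^2\,dM_k$. As $p\ge2$, Jensen's inequality gives
\[d_k(t,t'):=\Big(\int|y_t-y_{t'}|^2M_k(dy)\Big)^{1/2}\le\sigma_k|\zeta(t)-\zeta(t')|^{1/p}.\]
So $[0,1]$ is covered by at most $1+\eta^{-p}$ sets of $d_k$-diameter at most $\eta\sigma_k$. The coordinates of $Z^{(k)}$ have sub-Gaussian increments with respect to $d_k$. Dudley's entropy bound \cite[Chapter 11]{LT} yields
\[\E\|Z^{(k)}\|\le C\sigma_k\Big(1+\int_0^1\sqrt{\log(1+\eta^{-p})}\,d\eta\Big)\le C2^{k/2}\sigma_k.\]
In the Gaussian case it also yields a version of $Z^{(k)}$ with uniformly $d_k$-continuous paths. These paths are \cadlag, since $t\mapsto y_t$ is \cadlag\ as a map into $L^2(M_k)$ by dominated convergence. Finally, $\sum_k2^{k/2}\sigma_k\le(\sum_kk^{-2})^{1/2}\sigma$. Hence $\sum_kZ^{(k)}$ converges uniformly almost surely and satisfies the bound.
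\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cadlag}]
By Lemma \ref{lem:chain} the Gaussian part in \eqref{eq:cf} has a \cadlag\ version $G$. Let $\mathcal N$ be an independent Poisson random measure on $\D$ with intensity $Q$, and let $B=\{y:V(y)^2<1\wedge\|y\|\}$.

For $B'\subset B$ with $Q(B')<\infty$, the finite sum $S=\int_{B'}y\,\mathcal N(dy)$ and its mean are \cadlag. If $S'$ is an independent copy, then $S-S'$ is distributed as a Rademacher sum over Poisson points of intensity $2Q|_{B'}$. Conditioning on these points and using Lemma \ref{lem:chain}, we obtain
\[\E\|S-\E S\|\le\E\|S-S'\|\le C\Big(\int_{B'}V^2\,dQ\Big)^{1/2}.\]
Since $\int_BV^2\,dQ<\infty$, the compensated sums converge uniformly almost surely along a suitable exhaustion of $B$. Thus $\int_By_t\,d(\mathcal N-Q)$ has a \cadlag\ version.

On the complement we have $\int_{B^c}1\wedge\|y\|\,dQ<\infty$. So $\int_{B^c}\|y\|\,d\mathcal N<\infty$ almost surely, and by dominated convergence
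\[\widetilde X_t=b+G_t+\int_By_t\,d(\mathcal N-Q)+\int_{B^c}y_t\,d\mathcal N-\int_{B^c}\tau(y_t)\,dQ\]
is \cadlag. On $B$ we have $\|y\|\le V(y)<1$ and hence $\tau(y_t)=y_t$. Therefore $\widetilde X$ has the distributions \eqref{eq:cf}. It follows that $X|_T\in\D$ almost surely and that $X$ is right-continuous in probability. The \cadlag\ extension of $X|_T$ is the required modification.
\end{proof}

\section{Functional Regular Variation}\label{sec:frv}

The first result holds for all infinitely divisible processes. Together with \eqref{eq:Q} it characterizes the regularly varying \cadlag\ MMA processes, whatever the normalization and the limit.

\begin{theorem}\label{thm:transfer}
Let $X$ be an infinitely divisible process with paths in $\D$ and path L\'evy measure $Q$. Then $X\in RV(\alpha,(a_n),\mu)$ if and only if $Q\in RV(\alpha,(a_n),\mu)$.
\end{theorem}

Whenever $\nu\in RV(\alpha,(a_n),\mu_\nu)$, we scale $(a_n)$ so that $n\nb(a_n)\to1$. We put
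\[\mu_f=\int_W\mu_\nu\circ F_w^{-1}\,\Pi(dw),\qquad c_f=\overline{\mu_f}(1)\le\int_W(f^*)^\alpha\,d\Pi.\]
This is the limit measure of \cite[Theorem 4.7]{MS}, which is specified there by its finite-dimensional projections. Let $W_K=\{w=(A,s):|s|\le K,\ f^*(w)\le K\}$.

\begin{theorem}\label{thm:main}
Let $X$ be a \cadlag\ MMA process with $\nu\in RV(\alpha,(a_n),\mu_\nu)$ and $\mu_f\ne0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $X\in RV(\alpha,(a_n),\mu_f)$.
\item[(b)] $c_f<\infty$ and $P(\|X\|>u)\sim c_f\,\nb(u)$ as $u\to\infty$.
\item[(c)] $\displaystyle\lim_{K\to\infty}\limsup_{u\to\infty}\frac1{\nb(u)}\int_{W\setminus W_K}\nu(x:\|F_wx\|>u)\,\Pi(dw)=0$.
\end{enumerate}
\end{theorem}

In applications (c) can usually be deduced from the condition
\begin{equation}\label{eq:I}
f^*\in\LL^p\cap\LL^q\quad\text{and}\quad\int_{|x|\le1}|x|^q\,\nu(dx)<\infty\qquad\text{for some }0<p<\alpha<q.
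\end{equation}
Its second part is automatic if $q\ge2$. For a bounded kernel, \eqref{eq:I} therefore just says that $f^*\in\LL^p$ for some $p<\alpha$.

\begin{corollary}\label{cor:explicit}
Assume the setting of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] If \eqref{eq:I} holds, then $X\in RV(\alpha,(a_n),\mu_f)$.
\item[(ii)] Let $d=1$ and $\nb(uv)\le C\nb(u)(v^{-\alpha}+\nb(v))$ for all $u\ge1$, $v>0$. Then $X\in RV(\alpha,(a_n),\mu_f)$ if and only if $f^*\in\LL^\alpha$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (i) admits several kinds of kernels excluded in \cite{MS}: unbounded ones, those with jumps away from the origin, and nonintegrable ones decaying like $s^{-\beta}$ with $1/\alpha<\beta\le1$. The inequality in (ii) holds if $\nb(u)\sim cu^{-\alpha}$ at infinity and $\nb(u)\asymp u^{-\beta}$ at zero for some $\beta\in[0,2)$. This covers stable and Pareto L\'evy measures.
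\end{remark}

The next two theorems use the nondegeneracy condition
\begin{equation}\label{eq:N}
\text{the support of $\mu_\nu$ spans $E_\nu$,}
\end{equation}
which always holds for $d=1$. The first one shows that the kernel condition in \eqref{eq:I} cannot be weakened for any kernel, unless more than the index of $\nu$ is known.

\begin{theorem}\label{thm:optimal}
Let $X$ be a \cadlag\ MMA process with $\nu\in RV(\alpha,(a_n),\mu_\nu)$ and \eqref{eq:N}. Suppose that there are no $0<p<\alpha<q$ with $f^*\in\LL^p\cap\LL^q$. Then there is a finite symmetric measure $\nu'$, regularly varying with index $\alpha$, such that the MMA process $X'$ with kernel $f$ and quadruple $(0,0,\nu',\pi)$ exists, has a \cadlag\ modification, and satisfies
\[\limsup_{u\to\infty}P(\|X'\|>u)/\overline{\nu'}(u)=\infty.\]
\end{theorem}

A related obstruction is familiar from Breiman's lemma under a bare $\alpha$-th moment, see \cite{DZ}. For bounded kernels we can describe the extremal behavior with no integrability assumption on $f^*$. The norm $\|X\|$ is always regularly varying, and only the distribution of the shape of a large path may fail to converge.

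\begin{theorem}\label{thm:bounded}
Let $X$ be a \cadlag\ MMA process with $\nu\in RV(\alpha,(a_n),\mu_\nu)$, \eqref{eq:N} and $\mu_f\neq0$, and let $f^*$ be bounded. Put $\Theta_w=F_w/f^*(w)$ and
\[\mu^u=\int_{\{f^*>0\}}\nb\big(u/f^*(w)\big)\,\mu_\nu\circ\Theta_w^{-1}\,\Pi(dw),\qquad U(u)=\overline{\mu^u}(1).\]
Then $U(u)$ is finite for large $u$, $U\in\mathcal R_{-\alpha}$ and $P(\|X\|>u)\sim U(u)$. For every test function $h$,
\begin{equation}\label{eq:merge}
\E h(X/u)=\int h\,d\mu^u+o(U(u)).
\end{equation}
Hence $X$ is regularly varying in $\D$, with some normalization, if and only if $\mu^u/U(u)$ converges.
\end{theorem}

Regular variation of a linear filter does not in general imply that of the noise \cite{JMRS}. On path space, however, the noise can often be recovered from the jumps.

\begin{theorem}\label{thm:converse}
Suppose that each $f(A,\cdot)$ is \cadlag\ and continuous on $\R\setminus\{0\}$, and that $f(A,0)-f(A,0-)=J$ for a fixed injective matrix $J$. Let the MMA process $X$ be regularly varying in $\D$ with index $\alpha$. Then $\nb(u)/\Qb(u)$ has a finite limit as $u\to\infty$. If \eqref{eq:I} holds as well, then $\nu$ is regularly varying with index $\alpha$.
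\end{theorem}

\begin{example}\label{ex:counter}
Let $m=d=1$ and $0<\alpha\le1$. Let $\pi$ be a point mass, $\gamma=\Sigma=0$, and
\begin{gather*}
f(s)=\big((e+s)\log^2(e+s)\big)^{-1/\alpha}\ind_{\{s\ge0\}},\qquad
\nu(dx)=x^{-\alpha-1}e^{-g(\log x)}\ind_{\{x>1\}}\,dx,\\
g(t)=2\log(1+t)+\sqrt t\,\sin^2(t^{1/4}).
\end{gather*}
As $g'(t)\to0$, Karamata's theorem gives $\nb(u)\sim\alpha^{-1}u^{-\alpha}e^{-g(\log u)}\in\mathcal R_{-\alpha}$. We have $f^*\le1$, $f^*\in\LL^\alpha$ and $\int x^\alpha\nu(dx)<\infty$. Since $1\wedge v\le v^\alpha$, it follows that
\begin{equation}\label{eq:summable}
\iint1\wedge(f^*(s)x)\,\nu(dx)\,ds<\infty.
\end{equation}
So $X$ exists, is driven only by jumps larger than one, and is \cadlag\ by Theorem \ref{thm:cadlag}. The modulus used in \cite{MS} is
\[f_\delta(s)=\sup\{|f(t_2-s)-f(t_1-s)|:0\le t_1\le t_2\le1,\ t_2-t_1\le\delta,\ s\notin(t_1,t_2]\}.\]
It is bounded by $f^*$ and tends to zero pointwise. Hence $f_\delta\to0$ in $\LL^\alpha$, and \eqref{eq:summable} also holds for $f$ and $f_\delta$. All assumptions of \cite[Theorem 4.7]{MS} are thus satisfied.

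Here $\Qb(u)=\int\nb(u/f^*(s))\,ds$. Let $t_k$ be the $k$-th positive zero of $\sin(t^{1/4})$ and $t_k'$ the preceding zero of $\cos(t^{1/4})$. Then $t_k'\asymp k^4$ and $v_k=t_k-t_k'\asymp k^3$. Since $g\ge g(t_k)$ on $[t_k,\infty)$ and $f^*\in\LL^\alpha$, we have $\Qb(e^{t_k})\le C\nb(e^{t_k})$. On the other hand, $\lambda(f^*\ge e^{-v})\ge ce^{\alpha v}v^{-2}$ for large $v$, so
\[\frac{\Qb(e^{t_k'})}{\nb(e^{t_k'})}\ge ce^{\alpha v_k}v_k^{-2}\,\frac{\nb(e^{t_k})}{\nb(e^{t_k'})}\ge ck^{-6}\exp\sqrt{t_k'}\to\infty.\]
Thus $\nb/\Qb$ has no limit. By Theorem \ref{thm:converse}, $X$ is not regularly varying in $\D$ for any index or normalization. The same lower bound applies to the L\'evy measure of $X_0$. So the finite-dimensional statement \cite[Theorem 2.4]{MS}, on which the proof there relies, also needs an additional assumption.
\end{example}

\subsection{Proof of Theorem \ref{thm:transfer}}
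As in \cite{RS}, we split the process according to the size of whole paths. We prove the key estimate for any number of large paths, since this will be needed in Section \ref{sec:hidden}.

Let $\C\subset\D$ be a cone that contains $0$ and $Q$-almost every path. Let $\C_k$ be the set of sums of $k$ elements of $\C$, with $\C_0=\{0\}$. A \emph{test function of order $k$} is a bounded Lipschitz function that vanishes on $\{y:d_J(y,\C_{k-1})\le\eps\}$ for some $\eps>0$. For $k=1$ these are the ordinary test functions.

\begin{lemma}\label{lem:jumps}
Let $X$ be infinitely divisible with paths in $\D$, and let $\Qb(u)=O(U(u))$ for some $U\in\mathcal R_{-\alpha}$, $\alpha>0$. For every test function $h$ of order $k$, as $u\to\infty$,
\[\E h(X/u)=\frac1{k!}\int h\Big(\frac{y_1+\dots+y_k}u\Big)\,dQ^{\otimes k}+o(U(u)^k).\]
\end{lemma}

\begin{proof}
We may assume that $|h|\le1$, that $h$ is $1$-Lipschitz, and that \eqref{eq:decomp} holds pathwise. Write $\xi_I=\sum_{i\in I}\xi_i$, and let $S=\sum_Ih(\xi_I/u)$, where $I$ runs through the $k$-element subsets of $\{1,\dots,N\}$. The integrand in the lemma vanishes almost everywhere on $\{\min_i\|y_i\|\le\eps u\}$. For $\eps u\ge r$ the main term therefore equals $\E S$.

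Fix $0<\delta<\eps/4$. Let $\Omega_u$ be the event that $\|Y\|\le\delta u$ and that $\|\xi_i\|>\delta u/N$ for at most $k$ indices $i\le N$. Suppose that $\Omega_u$ occurs. If $N<k$, then $h(X/u)=S=0$. If $N\ge k$, let $I_0$ index $k$ summands of largest norm. Every other $I$ contains a summand of norm at most $\delta u$, so $S=h(\xi_{I_0}/u)$. Since $\|X-\xi_{I_0}\|\le2\delta u$, we get $|h(X/u)-S|\le2\delta$. Moreover, both terms vanish unless $\|\xi_i\|>\eps u/2$ for all $i\in I_0$. Consequently,
\[\E|h(X/u)-S|\ind_{\Omega_u}\le2\delta\,\Qb(\eps u/2)^k\le C\delta\,U(u)^k\]
for large $u$, with $C$ independent of $\delta$.

Choose $\beta$ with $k\alpha/(k+1)<\beta<\alpha$. Then $P(\|\xi_1\|>v)\le Cv^{-\beta}$ for all $v>0$. Conditioning on $N$ gives
\[\E|h(X/u)-S|\ind_{\Omega_u^c}\le\E\Big[(1+N^k)\Big(P(\|Y\|>\delta u)+N^{k+1}\big(CN^\beta(\delta u)^{-\beta}\big)^{k+1}\Big)\Big].\]
This is $O(u^{-\beta(k+1)})=o(U(u)^k)$. Letting $\delta\to0$ completes the proof.
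\end{proof}

Restricting \eqref{eq:decomp} to the event $\{N=1,\|Y\|\le u/2\}$ shows that
\begin{equation}\label{eq:lower}
\Qb(u)\le CP(\|X\|>u/2)\quad\text{for large }u.
\end{equation}
So if one of the functions $\Qb(u)$ and $P(\|X\|>u)$ belongs to $\mathcal R_{-\alpha}$, it can serve as $U$ in Lemma \ref{lem:jumps}. For $k=1$ we obtain
\begin{equation}\label{eq:one}
\E h(X/u)=\int h(y/u)\,Q(dy)+o(U(u))
\end{equation}
for all test functions. Under either hypothesis of Theorem \ref{thm:transfer} the sequence $nU(a_n)$ is bounded. Taking $u=a_n$ proves both implications.\qed

\medskip
We record one more consequence. Bounding $\ind_{\{\|y\|>1\}}$ from above and below by Lipschitz functions of $\|y\|$ in \eqref{eq:one} gives
\begin{equation}\label{eq:tails}
P(\|X\|>u)\sim\Qb(u)\quad\text{whenever one side belongs to }\mathcal R_{-\alpha}.
\end{equation}

\subsection{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:explicit} and Theorem \ref{thm:converse}}

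\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be a test function with $|h|\le1$ that vanishes on $\{\|y\|\le\eps\}$. Then $h\circ F_w$ is a test function on $E_\nu$, so for every $w$
\begin{equation}\label{eq:pointwise}
\phi_u(w):=\frac1{\nb(u)}\int h(F_wx/u)\,\nu(dx)\longrightarrow\phi(w):=\int h(F_wx)\,\mu_\nu(dx).
\end{equation}
This also holds for $h=\ind_{\{\|y\|>1\}}$, since $\mu_\nu(\|F_wx\|=1)=0$ by homogeneity. The set $W_K$ has finite measure, and on it $|\phi_u|\le\nb(\eps u/K)/\nb(u)$, which stays bounded. Hence, for both choices of $h$,
\begin{equation}\label{eq:WK}
\int_{W_K}\phi_u\,d\Pi\longrightarrow\int_{W_K}\phi\,d\Pi.
\end{equation}

Assume (c) and denote the upper limit there by $\delta_K$. By \eqref{eq:pointwise} and Fatou's lemma, $W\setminus W_K$ contributes at most $\delta_K$ to $c_f$. So $c_f<\infty$ and $\phi$ is integrable. Moreover, $\limsup_u\int_{W\setminus W_K}|\phi_u|\,d\Pi\le\eps^{-\alpha}\delta_K$. Together with \eqref{eq:Q} and \eqref{eq:WK} this gives $Q(u\,\cdot)/\nb(u)\to\mu_f$. Theorem \ref{thm:transfer} yields (a).

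Statement (a) implies (b) because $\mu_f(\|y\|=1)=0$. If (b) holds, then $\Qb(u)/\nb(u)\to c_f$ by \eqref{eq:tails}. Subtracting \eqref{eq:WK} for the indicator function gives $\delta_K=\int_{W\setminus W_K}\mu_\nu(\|F_wx\|>1)\,\Pi(dw)$. This tends to zero, as $W_K\uparrow W$ and $c_f<\infty$.
\end{proof}

We will use the following bound twice. Let $U\in\mathcal R_{-\alpha}$, $\nb=O(U)$, $p<\alpha<q$ and $\int_{|x|\le1}|x|^q\nu(dx)<\infty$. Then there is $u_0$ such that
\begin{equation}\label{eq:potter}
\nb(u/v)\le CU(u)(v^p+v^q)\qquad\text{for all }u\ge u_0,\ v>0.
\end{equation}
For $u/v\ge u_0$ this is Potter's bound. For $u/v<u_0$ we have $\nb(u/v)\le C(v/u)^q\le Cv^qU(u)$.

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Since $\nu(\|F_wx\|>u)\le\nb(u/f^*(w))$, condition (c) holds if the functions $\nb(u/f^*)/\nb(u)$ have a common integrable majorant for large $u$. In (i) such a majorant is given by \eqref{eq:potter} with $U=\nb$. In (ii) we have $c_f=\int(f^*)^\alpha\,d\Pi$, which proves necessity. Furthermore, $\int\nb(r/f^*)\,d\Pi=\Qb(r)<\infty$ by Proposition \ref{prop:structure}. For $u\ge r$ the assumption gives
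\[\nb(u/f^*)\le C\nb(u/r)\big((f^*/r)^\alpha+\nb(r/f^*)\big),\]
which provides the majorant when $f^*\in\LL^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Theorem \ref{thm:transfer}, $U=\Qb\in\mathcal R_{-\alpha}$ and $Q(u\,\cdot)/U(u)$ converges. Let $J^+$ be a left inverse of $J$ and $\psi\ge0$ a test function on $\R^d$. Then
\[h(y)=\sup_{0<t\le1}\psi\big(J^+(y_t-y_{t-})\big)\]
is a test function on $\D$, and $h(F_wx)=\psi(x)\ind_{(0,1]}(s)$. Hence
\[\frac1{U(u)}\int\psi(x/u)\,\nu(dx)=\frac1{U(u)}\int h(y/u)\,Q(dy)\]
converges. For $s\in(0,1]$ we have $\|F_wx\|\ge|Jx|/2\ge c|x|$, so $\nb(u)\le U(cu)$. Thus the measures $\nu(u\,\cdot)/U(u)$ are bounded and tight outside every ball around $0$ as $u\to\infty$. They therefore converge to a measure $\mu'$, which is homogeneous because $U\in\mathcal R_{-\alpha}$. In particular $\nb(u)/U(u)\to\overline{\mu'}(1)$.

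Suppose that \eqref{eq:I} holds and $\mu'=0$. Then \eqref{eq:potter} and dominated convergence give
\[1=\frac{\Qb(u)}{U(u)}\le\int\frac{\nb(u/f^*)}{U(u)}\,d\Pi\longrightarrow0,\]
a contradiction. So $\mu'\ne0$ and $\nu$ is regularly varying with index $\alpha$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:optimal} and \ref{thm:bounded}}

\begin{lemma}\label{lem:nondeg}
Let $\nu\in RV(\alpha,(a_n),\mu_\nu)$ satisfy \eqref{eq:N}. There are $c,r_0>0$ such that every linear map $\Theta:E_\nu\to\D$ of norm one satisfies $\nu(\|\Theta x\|>r)\ge c\,\nb(r)$ for $r\ge r_0$, and $\mu_\nu(\|\Theta x\|>1)\ge c$.
\end{lemma}

\begin{proof}
For some $t$ and some unit vector $z$, the functional $x\mapsto\langle z,(\Theta x)_t\rangle$ has norm at least $1/2$. So there is a unit vector $e\in E_\nu$ with $\|\Theta x\|\ge|\langle e,x\rangle|/2$ for all $x\in E_\nu$. If the first claim failed, there would be unit vectors $e_k\to e$ in $E_\nu$ and $r_k\to\infty$ with $\nu(|\langle e_k,x\rangle|>2r_k)/\nb(r_k)\to0$. By \eqref{eq:N} and homogeneity, the open set $B=\{|\langle e,x\rangle|>3,\ |x|<R\}$ has positive $\mu_\nu$-measure for some $R$. For large $k$ we have $r_kB\subset\{|\langle e_k,x\rangle|>2r_k\}$. This contradicts $\liminf_k\nu(r_kB)/\nb(r_k)\ge\mu_\nu(B)$. The second claim follows by letting $r\to\infty$.
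\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
For $j\in\mathbb Z$ put $\Pi_j=\Pi(e^{-j}\le f^*<e^{-j+1})$. By Lemma \ref{lem:nondeg},
\begin{equation}\label{eq:level}
\Qb(u)\ge c\,\Pi_j\,\nb(ue^j)\qquad\text{if }ue^j\ge r_0.
\end{equation}
In particular all $\Pi_j$ are finite. For every $k\in\mathbb N$ there is an integer $j_k$ with
\[|j_k|\ge k^2\quad\text{and}\quad\Pi_{j_k}e^{-\alpha j_k}\ge e^{-|j_k|/k},\]
since otherwise $f^*\in\LL^p$ for all $p>0$ with $|p-\alpha|<1/k$. Choose $t_k$ so large that the intervals $[t_k-|j_k|,t_k+|j_k|]$ are disjoint and move to infinity, and that $\nb(e^{t_k+j_k})\ge\frac12e^{-\alpha j_k}\nb(e^{t_k})$. Define
\begin{gather*}
g(t)=\sum_k\frac2k\big(|j_k|-|t-t_k|\big)^+,\qquad L(u)=e^{-g(\log u)},\\
\nu'(dx)=L(|x|)\ind_{\{|x|>1\}}\big(\nu(dx)+\nu(-dx)\big).
\end{gather*}
The slopes of $g$ tend to zero, so $L\le1$ is slowly varying. We have $L(|x|)/L(u)\to1$ uniformly on $u/R\le|x|\le Ru$. By Potter's bound and Karamata's theorem,
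\[\limsup_{u\to\infty}\frac{1}{L(u)\nb(u)}\int_{|x|>Ru}L(|x|)\,\nu(dx)\le CR^{-\alpha/2}.\]
Hence $\nu'$ is regularly varying with index $\alpha$, $\overline{\nu'}\sim2L\nb$, and its limit measure is the symmetrization of $\mu_\nu$. In particular $E_{\nu'}=E_\nu$ and $\nu'$ satisfies \eqref{eq:N}.

The difference of two independent copies of $X$ is a \cadlag\ MMA process with quadruple $(0,2\Sigma,\tilde\nu,\pi)$, where $\tilde\nu=\nu+\nu(-\,\cdot)\ge\nu'$. The existence conditions for symmetric bases are monotone. So there are independent MMA processes $X'$ and $X''$ with kernel $f$ and quadruples $(0,0,\nu',\pi)$ and $(0,2\Sigma,\tilde\nu-\nu',\pi)$. By symmetry, both $X'+X''$ and $X'-X''$ are distributed as that difference. They have \cadlag\ modifications, and hence so does $X'$.

Finally we apply \eqref{eq:level} to $\nu'$ and the path L\'evy measure $Q'$ of $X'$. Since $g(t_k)=2|j_k|/k$ and $g(t_k+j_k)=0$, we get for large $k$
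\[\frac{\overline{Q'}(e^{t_k})}{\overline{\nu'}(e^{t_k})}\ge c\,\Pi_{j_k}e^{-\alpha j_k}e^{2|j_k|/k}\ge ce^{|j_k|/k}\ge ce^k.\]
The claim follows from \eqref{eq:lower} and $\overline{\nu'}\in\mathcal R_{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Put $r_w=u/f^*(w)$, which tends to infinity with $u$ uniformly in $w$, and let $R(u)=\int\nb(r_w)\,\Pi(dw)$. By Lemma \ref{lem:nondeg}, both $\Qb(u)$ and $U(u)$ lie between $cR(u)$ and $R(u)$ for large $u$. So the three functions are eventually finite and comparable. As $\nb(vr_w)/\nb(r_w)\to v^{-\alpha}$ uniformly in $w$ for each $v>0$, we have $U\in\mathcal R_{-\alpha}$.

For a test function $h$, the functions $h\circ\Theta_w$ are uniformly bounded, uniformly Lipschitz, and vanish on a common ball. Weak convergence is uniform over bounded Lipschitz classes, so
\[\sup_w\Big|\frac1{\nb(r_w)}\int h(\Theta_wx/r_w)\,\nu(dx)-\int h(\Theta_wx)\,\mu_\nu(dx)\Big|\longrightarrow0.\]
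Integrating against $\nb(r_w)\Pi(dw)$ gives $\int h(y/u)\,Q(dy)=\int h\,d\mu^u+o(U(u))$. Now \eqref{eq:merge} follows from Lemma \ref{lem:jumps}. Since $\overline{\mu^u}(v)=v^{-\alpha}U(u)$, applying \eqref{eq:merge} to functions of $\|y\|$ yields $P(\|X\|>u)\sim U(u)$. The last assertion is then immediate from \eqref{eq:merge}.
\end{proof}

\section{Application to SupOU Processes}\label{sec:supou}

Let $\mathcal A$ be the set of real $d\times d$ matrices whose eigenvalues have negative real parts, and let $f(A,s)=e^{As}\ind_{\{s\ge0\}}$. Throughout this section we assume the existence conditions of \cite[Theorem 3.1]{BNS}: there are measurable functions $\kappa\ge1$ and $\rho>0$ such that, for $\pi$-almost every $A$ and all $s\ge0$,
\[|e^{As}|\le\kappa(A)e^{-\rho(A)s},\qquad\int\frac{\kappa^2}\rho\,d\pi<\infty,\qquad\int_{|x|>1}\log|x|\,\nu(dx)<\infty.\]
Let $\omega(A)$ be the largest imaginary part of an eigenvalue of $A$, and put $\theta=\omega/(1+\rho)$.

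\begin{theorem}\label{thm:supoupaths}
The supOU process $X$ has a \cadlag\ modification under either of the following conditions.
\begin{enumerate}
\item[(i)] $\Sigma=0$, $\int_{|x|\le1}|x|\,\nu(dx)<\infty$ and $\int\kappa\,d\pi<\infty$.
\item[(ii)] $\int\kappa^2(1+\rho^{-1})\log^{1+\eps}(e+\theta)\,d\pi<\infty$ for some $\eps>0$.
\end{enumerate}
\end{theorem}

For $d=1$ we can take $\kappa=1$, $\rho=|A|$ and $\theta=0$, so (ii) always holds. In this case \cite[Corollary 1]{GKS} requires $\int|A|^\eps\pi(dA)<\infty$ for some $\eps>0$. Our standing assumption that $\pi$ is finite cannot be dropped \cite[Proposition 1]{GK}. A related result for series of independent symmetric Ornstein--Uhlenbeck processes started at zero is proved in \cite[Section 4]{BGlT}.

\begin{proof}
For a function $K=K(A)\ge1$ let $\psi_K(A,s)=Ke^{-\rho s^-}\ind_{\{s\le1\}}$, where $s^-=\max(-s,0)$. Then $\|f_\cdot(w)x\|\le\psi_\kappa(w)|x|$. For $j\in\{1,2\}$,
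\[\int_\R1\wedge(\psi_K|x|)^j\,ds\le
\begin{cases}(1+\rho^{-1})K^j|x|^j,&|x|\le1,\\
1+\rho^{-1}(1+\log K+\log|x|),&|x|>1.\end{cases}\]
The right side is $\pi\times\nu$-integrable if $\int K^j(1+\rho^{-1})\,d\pi<\infty$ and $\int_{|x|\le1}|x|^j\nu(dx)<\infty$. Case (i) follows from Theorem \ref{thm:cadlag} with $j=1$ and $K=\kappa$. Case (ii), including the condition on the Gaussian part, follows with $j=2$ once we show that
\begin{equation}\label{eq:Vbound}
V(f_\cdot(w)x)\le\psi_K(w)|x|\quad\text{for all }x\in\R^d,\qquad K=C\kappa\log^{(1+\eps)/2}(e+\theta).
\end{equation}

Let $I$ be an interval of length $1/(1+\omega)$ and let $t_0\in I$. Let $\phi$ be the derivative of a coordinate of $t\mapsto e^{At}x$. Then $\chi(D)\phi=0$, where $\chi$ is the characteristic polynomial of $A$ and $D=d/dt$. We use P\'olya's classical factorization. For a real eigenvalue $a$ and for a pair $a\pm i\beta$, respectively,
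\[D-a=e^{at}De^{-at},\qquad(D-a)^2+\beta^2=e^{at}z^{-1}Dz^2Dz^{-1}e^{-at},\]
where $z(t)=\cos\beta(t-t_0)>0$ on $I$. Thus $\chi(D)=g_dDg_{d-1}\cdots Dg_0$ with functions $g_i$ that are positive on $I$. Put $\phi_0=g_0\phi$ and $\phi_i=g_iD\phi_{i-1}$, so that $\phi_d=0$. If $\phi$ has $d$ zeros in $I$, then by Rolle's theorem each $\phi_i$ with $i<d$ has a zero. Hence $\phi_{d-1},\dots,\phi_0$ vanish identically in turn. So each coordinate of $e^{At}x$ has at most $d$ monotone pieces on $I$, and its variation there is at most $2d\sup_I|e^{At}x|$.

We cover $[s^-,s^-+1]$ by $\lceil\omega\rceil+1$ consecutive intervals of this length and note that
\[\sum_{i=0}^{\lceil\omega\rceil}e^{-\rho i/(1+\omega)}\le\min\Big\{2+\omega,\,1+\frac{1+\omega}\rho\Big\}\le2(1+\theta).\]
Adding the possible jump at $t=s$, we find that $y=f_\cdot(w)x$ satisfies $v_1(y)\le C(1+\theta)\psi_\kappa|x|$, where $C$ depends only on $d$. Therefore
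\[v_p(y)\le(2\|y\|)^{1-1/p}v_1(y)^{1/p}\le C(1+\theta)^{1/p}\psi_\kappa|x|.\]
Let $k\ge1$ be minimal with $2^k\ge\log(e+\theta)$ and take $p=2^k$. Then $V(y)\le Ck2^{k/2}\psi_\kappa|x|$, which gives \eqref{eq:Vbound}.
\end{proof}

\begin{example}
Condition (ii) with $\eps=0$ is not sufficient. Let $d=2$ and $\Sigma=I_2$, and let $\pi$ give mass $p_j=c(j\log j)^{-2}$ to the matrix $\left(\begin{smallmatrix}-1&-2^j\\2^j&-1\end{smallmatrix}\right)$, $j\ge2$. Then $\kappa=\rho=1$ and $\int\log(e+\theta)\,d\pi<\infty$, while $\sum_j\sqrt{p_j}=\infty$. The first coordinate $G$ of the Gaussian part of $X$ has covariance $\frac12e^{-|t|}\sum_jp_j\cos2^jt$. With independent standard normal variables $\eta_j,\eta_j'$ put
\[Z^n_t=\sum_{j=2}^n\sqrt{p_j}\,(\eta_j\cos2^jt+\eta_j'\sin2^jt).\]
Then $\E(Z^n_t-Z^n_{t'})^2\le2e\,\E(G_t-G_{t'})^2$ on $[0,1]$. Sidon's inequality for lacunary series and stationarity give $\E\|Z^n\|\ge c\sum_{j\le n}\sqrt{p_j}\to\infty$. By the Sudakov--Fernique inequality and the integrability of bounded Gaussian processes \cite[Chapter 3]{LT}, $G$ is almost surely unbounded on $T$. Changing the sign of the Gaussian part does not change the law of $X$. Hence $X$ has no \cadlag\ modification, whatever $\nu$ is.
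\end{example}

\begin{theorem}\label{thm:supou}
Let $X$ be a \cadlag\ supOU process and $\alpha>0$. Suppose that, for some $q>\alpha$,
\[\int\kappa^q(1+\rho^{-1})\,d\pi<\infty\quad\text{and}\quad\int_{|x|\le1}|x|^q\,\nu(dx)<\infty;\]
this is automatic if $\kappa$ is bounded. Then $X$ is regularly varying in $\D$ with index $\alpha$ if and only if $\nu$ is regularly varying with index $\alpha$. If $\nu\in RV(\alpha,(a_n),\mu_\nu)$, then $X\in RV(\alpha,(a_n),\mu_f)$.
\end{theorem}

\begin{proof}
For $0<p\le q$ we have $\int(f^*)^p\,d\Pi\le\int\kappa^p(1+(p\rho)^{-1})\,d\pi<\infty$, so \eqref{eq:I} holds. If $\nu$ is regularly varying, then $\mu_f\ne0$ because $\|F_wx\|\ge|x|$ for $s\in[0,1]$, and Corollary \ref{cor:explicit} applies. The converse is Theorem \ref{thm:converse} with $J=I_d$.
\end{proof}

Combining Theorems \ref{thm:supoupaths} and \ref{thm:supou} gives a statement with no assumption on the paths.

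\begin{corollary}
Let $\kappa$ and $\theta$ be bounded, which can be arranged if $d=1$ or if $\pi$ is concentrated on symmetric matrices. Then $X$ has a \cadlag\ modification. It is regularly varying in $\D$ with index $\alpha$ if and only if $\nu$ is regularly varying with index $\alpha$.
\end{corollary}

For the marginal distribution of a univariate supOU process, the corresponding equivalence is due to \cite{FK}.

\section{Point Processes and Hidden Regular Variation}\label{sec:hidden}

Let $X_1,X_2,\dots$ be independent copies of $X$. By \cite[Theorem 6.1]{MS}, $X\in RV(\alpha,(a_n),\mu)$ holds exactly when $\sum_{i\le n}\delta_{X_i/a_n}$ converges in distribution to a Poisson random measure with intensity $\mu$. Condition (c) of Theorem \ref{thm:main} is therefore also necessary and sufficient for this convergence with $\mu=\mu_f$.

Such limits only see the cone $\C=\{F_wx:w\in W,\ x\in E_\nu\}$ of paths produced by one jump of $\Lambda$. The same condition also determines the probabilities of events that need $k$ jumps. For L\'evy processes this phenomenon was established in \cite{LRR}; see \cite{RBZ,DTW} for further developments. Test functions of order $k$ now refer to this cone $\C$.

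\begin{theorem}
Suppose that the equivalent statements of Theorem \ref{thm:main} hold. Then for every $k\in\mathbb N$ and every test function $h$ of order $k$,
\[\lim_{n\to\infty}n^k\,\E h(X/a_n)=\frac1{k!}\int h(y_1+\dots+y_k)\,\mu_f(dy_1)\cdots\mu_f(dy_k).\]
\end{theorem}

\begin{proof}
Put $Q_n=nQ(a_n\,\cdot)$. By Lemma \ref{lem:jumps} it suffices to prove that $\int h(y_1+\dots+y_k)\,dQ_n^{\otimes k}$ converges to the same integral against $\mu_f^{\otimes k}$. All these measures are carried by $\C^k$, so we may restrict each variable to $\{\|y\|>\eps\}$. There $Q_n\to\mu_f$ weakly by Theorem \ref{thm:transfer}, and hence the product measures converge weakly. Addition is $J_1$-continuous at every $k$-tuple of paths no two of which jump at the same time \cite[Theorem 4.1]{Whitt}. It remains to show that $\mu_f^{\otimes k}$-almost every tuple has this property.

A \cadlag\ path has countably many jumps. By Fubini's theorem it is thus enough to show $\mu_f(y_t\ne y_{t-})=0$ for each fixed $t\in(0,1]$. Take $t_j<t\le t_j'$ in $T$ with $t_j'-t_j\to0$. Translation is continuous for local convergence in measure, so $f_{t_j'}-f_{t_j}\to0$ almost everywhere along a subsequence. Hence, for almost every $w$, all paths $F_wx$ are continuous at $t$.
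\end{proof}

\end{document}
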